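\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\newcommand{\Rt}{\mathbb R^2}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\wn}[1]{[\![#1]\!]}
\allowdisplaybreaks

\begin{document}

\title[Blast waves for compressible Navier-Stokes equations]{Existence, uniqueness and stability of blast waves for the two-dimensional heat conductive compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the point explosion problem for a viscous and heat conductive ideal gas in the plane: the gas is initially uniform, cold and at rest, and an energy $E$ is released at one point. For every $E>0$, we construct a radial self-similar solution with positive density and temperature. For small $E$, we prove that this blast wave is the only solution in a scaling invariant class in which no symmetry is assumed. We also prove that initial data of small total energy, with density bounded from above and below, generate global solutions which converge to the blast wave of the same energy. For localized data the relative error is $O(t^{-\beta})$, where $\beta<\frac12$ can be prescribed, and the exponent $\frac12$ cannot be exceeded. The velocity gradient of the blast wave is not integrable in time, and its density is not uniformly close to a constant, however small $E$ is. The uniqueness and the convergence follow from a single time-weighted estimate, which is based on a logarithmic gain in the gradient of the density at the center of the explosion.
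\end{abstract}

\maketitle

\section{Introduction}
\subsection{The point explosion problem}
The motion of a viscous and heat conductive ideal gas in $\Rt\times(0,\infty)$ is governed by
\begin{align}
\rho_t+\dive(\rho u)&=0,\label{mass}\\
(\rho u)_t+\dive(\rho u\otimes u)+\nabla P&=\dive S(u),\label{mom}\\
e_t+\dive((e+P)u)&=\dive(S(u)u)+\kappa\Delta\theta.\label{en}
\end{align}
Here $\rho\geq0$ is the density, $u\in\Rt$ the velocity, $\theta\geq0$ the temperature, and
$$
P=R\rho\theta,\quad e=\tfrac12\rho|u|^2+c_v\rho\theta,\quad S(u)=\mu(\nabla u+(\nabla u)^T)+\lambda\dive u\,\mathbb I .
$$
The physical constants satisfy $R,c_v,\kappa,\mu>0$ and $\mu+\lambda\geq0$. We put $\nu=2\mu+\lambda$.

The point explosion problem asks for the flow issuing from
\begin{equation}\label{point}
(\rho,\rho u,e)|_{t=0}=(1,0,E\delta_0),\qquad E>0,
\end{equation}
where $\delta_0$ is the Dirac mass. For an inviscid gas, a self-similar solution was found by Taylor, von Neumann and Sedov, see \cite{Taylor,Sedov,Kor}. In two dimensions its shock front expands like $\sqrt t$, so that viscosity and heat conduction never become negligible. Indeed, system \eqref{mass}--\eqref{en}, the total energy and the data \eqref{point} are all invariant under
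\begin{equation}\label{scaling}
(\rho,u,\theta)(x,t)\mapsto(\rho,\ell u,\ell^2\theta)(\ell x,\ell^2t),\qquad\ell>0.
\end{equation}
One therefore expects a self-similar viscous blast wave, which should describe the large time behavior of any localized release of energy in a cold gas. The reduction of such problems to ordinary differential equations is classical \cite{Sedov,Kor}. Troyanova--Tupchiev \cite{TT} constructed and justified expansions, with respect to small viscosity and conductivity, for the cylindrically symmetric explosion. The approach to self-similarity in related viscous models has been studied numerically, see \cite{CGKD,KR}. Germain--Iwabuchi \cite{GI} constructed radial forward self-similar solutions in dimensions $d\geq3$, under smallness conditions, with initial temperature proportional to $|x|^{-2}$. They left out $d=2$, where such a temperature is not locally integrable and where they could not ensure its positivity.

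The general theory of the Cauchy problem does not cover \eqref{point}. Global solutions near a state of positive temperature were obtained by Matsumura--Nishida \cite{MN}, by Hoff \cite{Hoff97} for discontinuous data, and by Huang--Li \cite{HL} in the presence of vacuum. In these works the initial pressure is at least locally square integrable. The weak solutions of Feireisl \cite{Fe} require other constitutive laws. Well-posedness in critical Besov spaces is due to Danchin \cite{Da} and Chikami--Danchin \cite{CD}, while Iwabuchi--Ogawa \cite{IO} proved ill-posedness results for the ideal gas in two dimensions. Recently, Fanelli--Mart\'inez-Martini \cite{FM} proved local existence and uniqueness for a class of discontinuous densities close to a constant, with far field $(1,0,0)$ and subcritical velocity and temperature. Fan--Song--Wang \cite{FSW} obtained global strong solutions in the plane for a gas of finite mass, provided that the energy is small in terms of higher norms of the data. To our knowledge, neither the uniqueness for \eqref{point} nor the convergence to a viscous blast wave has been proved.

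The purpose of this paper is to construct the blast wave for every energy, and to prove its uniqueness and asymptotic stability, without symmetry, for small energy. The last two results are compressible counterparts of those of Giga--Miyakawa--Osada \cite{GMO} and Giga--Kambe \cite{GK} on the Oseen vortex of small circulation.

We consider the initial condition
\begin{equation}\label{ic}
(\rho,\rho u,e)|_{t=0}=(\rho_0,\rho_0u_0,e_0),\qquad e_0=\tfrac12\rho_0|u_0|^2dx+\iota_0,
\end{equation}
where $\rho_0\geq0$, $\rho_0-1\in L^2\cap L^\infty$, $u_0\in L^2$, and the internal energy $\iota_0$ is a finite nonnegative measure. The total energy is $E=e_0(\Rt)$.

Function spaces are taken over $\Rt$. The $L^p$ norm is written $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. The norm of a list of functions is the sum of their norms. We set $g_\pm=\max\{\pm g,0\}$, $\dot g=g_t+u\cdot\nabla g$, and $\mathcal Q(u)=S(u):\nabla u\geq0$.

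\begin{definition}\label{def}
A triple $(\rho,u,\theta)$, with $\rho,\theta\geq0$, is a solution if it satisfies \eqref{mass}--\eqref{en} and \eqref{ic} in the sense of distributions on $\Rt\times[0,\infty)$, and if, for every compact interval $J\subset(0,\infty)$,
$$
\rho-1\in L^\infty(J;L^2\cap L^4),\quad u,\theta\in L^\infty(J;H^1\cap W^{1,4}),\quad u_t,\theta_t\in L^2(J;L^2).
$$
It is of size $\varepsilon$ if, for some finite number $C_*$ and all $t>0$,
\begin{gather}
\begin{aligned}
\|(u,\rho u)\|&+t^{\frac12}\|(\nabla u,\theta,P)\|+t^{\frac34}\|(\nabla u,P)\|_4\\
&+t^{\frac12}\|u\|_\infty+t\|\theta\|_\infty+\int_{t/2}^t\|(\dive u)_-\|_\infty d\tau\leq\varepsilon,
\end{aligned}\label{size1}\\
\|\rho-1\|^2+\|\rho-1\|_4^4\leq\varepsilon^2t+C_*\|\rho_0-1\|^2.\label{size2}
\end{gather}
\end{definition}

\begin{remark}
The size is invariant under \eqref{scaling}, and no pointwise upper or positive lower bound on $\rho$ is required. The above regularity allows one to test \eqref{mass} with functions of $u$ and $\theta$, and \eqref{mom} with $u$. Thus, for $t>0$,
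\begin{equation}\label{noncons}
\rho\dot u+\nabla P=\dive S(u),\qquad c_v\rho\dot\theta-\kappa\Delta\theta=H:=\mathcal Q(u)-P\dive u.
\end{equation}
\end{remark}

Our main results are the following two theorems.

\begin{theorem}\label{thm1}
For every $E>0$, there are $r,w,\Theta\in C([0,\infty))\cap C^\infty((0,\infty))$, with $r>0$, $0\leq w<\frac12$ and $\Theta>0$ on $[0,\infty)$, such that $r-1$, $w$ and $\Theta$ decay faster than any power, and
\begin{equation}\label{blast}
(\bar\rho,\bar u,\bar\theta)(x,t)=\Big(r(s),\ w(s)\frac xt,\ \frac{\Theta(s)}t\Big),\qquad s=\frac{|x|^2}t,
\end{equation}
is a solution to \eqref{mass}--\eqref{point}. Moreover, $r(0)=O(E)$ as $E\to0$.
\end{theorem}

The solution \eqref{blast} constructed in Section \ref{sec3} is called the blast wave of energy $E$. We measure the distance to it by
$$
Y(t)=t^{-\frac12}\|\rho-\bar\rho\|+\|\sqrt\rho(u-\bar u)\|+t^{\frac12}\|\sqrt\rho(\theta-\bar\theta)\|.
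$$

\begin{theorem}\label{thm2}
Let $\beta\in(0,\frac12)$. There is $\varepsilon>0$, depending only on $\beta$ and the physical constants, with the following properties.

(i) Given $0<\rho_*\leq1\leq\rho^*$, there is $E_*\in(0,\varepsilon]$ such that all data \eqref{ic} with $\rho_*\leq\rho_0\leq\rho^*$ and $0<E\leq E_*$ admit a solution of size $\varepsilon$.

(ii) If $0<E\leq\varepsilon$, then every solution of size $\varepsilon$ with the data \eqref{point} coincides with the blast wave of energy $E$.

(iii) Every solution of size $\varepsilon$ with energy $0<E\leq\varepsilon$ converges to the blast wave of energy $E$, in the sense that $Y(t)\to0$ as $t\to\infty$. If in addition $u_0\in L^1$ and $\int|x|\,de_0<\infty$, then $Y(t)=O(t^{-\beta})$.
\end{theorem}

\begin{remark}
(i) The quantities $t^{-1/2}\|\bar\rho-1\|$, $\|\sqrt{\bar\rho}\,\bar u\|$ and $t^{1/2}\|\sqrt{\bar\rho}\,\bar\theta\|$ are positive constants. Hence (iii) identifies the leading term of each of the three unknowns. For a spatial translate of the blast wave, $Y(t)\geq ct^{-1/2}$ for large $t$.

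(ii) Theorem \ref{thm1} needs no smallness. We do not claim uniqueness or stability for large $E$, nor uniqueness for general data \eqref{ic}.
\end{remark}

Theorem \ref{thm1} is proved by a fixed point argument for the integrated radial equations; integrated equations of this kind were also used in \cite{GI}. We truncate $w$ from above and below, and then show that the truncations are inactive. A maximum principle gives $w\geq0$, which makes all source terms in the equation for $\Theta$ nonnegative. The value of the energy then keeps $w$ away from the singular value $\frac12$.

For Theorem \ref{thm2}, the difference $(\sigma,v)=(\rho-\bar\rho,u-\bar u)$ satisfies
$$
\frac d{dt}\|\sigma\|\leq\tfrac12\|(\dive u)_-\|_\infty\|\sigma\|+\|\bar\rho\dive v\|+\|v\cdot\nabla\bar\rho\|.
$$
As in the weak-strong uniqueness argument of Germain \cite{Ge}, only one of the two densities is differentiated. Three difficulties arise.

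First, the natural bound $|\nabla\bar\rho|\leq CE/|x|$ does not control the last term, because Hardy's inequality fails in the plane. Since $\bar\rho$ drops from $1$ to $O(E)$, this term cannot be treated as a small perturbation. We show that $\nabla\bar\rho$ gains a logarithm near the origin, uniformly in $E$, which is enough.

Second, the coefficients in the energy inequalities are of order $1/t$, which is integrable neither at zero nor at infinity. We use the device of Li--Zheng \cite{LZ} of first bounding the difference by a power of $t$ and then estimating it with singular time weights. For the data \eqref{point}, the bound $\|\sigma\|\leq C\sqrt t$ allows us to estimate $\int_0^Tt^{2\beta-2}\|\sigma\|^2dt$. The same weight gives the decay at infinity.

Third, differentiating the weights produces terms which are not small. They are handled by the Fourier splitting of Schonbek \cite{Sch}, applied to the momentum and to the total energy. This is where the equality of the two energies is used.

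In what follows, $C$ and $c$ are positive constants which depend on the physical constants and on the parameters specified in each section. We write $X\lesssim X'$ for $X\leq CX'$.

\section{A priori estimates depending only on the energy}\label{sec2}
In this section, we show that smooth data of small energy generate global solutions, with bounds that involve no derivative of the data. Constants may depend on $\rho_*$ and $\rho^*$. The use of the effective viscous flux and of material derivatives goes back to Hoff \cite{Hoff95,Hoff97}, see also \cite{HL}. In contrast with those works, the estimates below do not rely on an upper bound for the density.

Equations \eqref{mass} and \eqref{noncons} form a composite hyperbolic-parabolic system, for which the following local result is classical \cite{VH,Ka}.

\begin{proposition}\label{local}
Let $\rho_0-1,u_0,\theta_0\in H^6$ and $\inf\rho_0>0$. Then \eqref{mass} and \eqref{noncons} have a unique solution with these initial values on a maximal interval $[0,T^*)$, such that $\rho>0$ and, for all $T<T^*$,
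$$
(\rho-1,u,\theta)\in C([0,T];H^6),\qquad(u,\theta)\in L^2(0,T;H^7).
$$
If $T^*<\infty$, then $\|(\rho-1,u,\theta)\|_{H^6}+\|1/\rho\|_\infty$ is unbounded on $[0,T^*)$.
\end{proposition}

For the remainder of the section, $(\rho,u,\theta)$ is such a solution, with $\rho_0-1,u_0,\theta_0\in C_c^\infty$, $\rho_*\leq\rho_0\leq\rho^*$, $\theta_0\geq0$ and $0<E\leq1$. The maximum principle gives $\theta\geq0$, and \eqref{en} gives $\|e(t)\|_1=E$. Set
\begin{gather*}
F=\nu\dive u-P,\qquad\omega=\partial_1u_2-\partial_2u_1,\qquad k(t)=\|F\|_\infty+t^{-\frac12}\|F\|,\\
\eta=E^{\frac17},\qquad\Phi(T)=\sup_{0<t\leq T}\Big(t\|\theta\|_\infty+t^{\frac34}\|\nabla u\|_4+\int_{t/2}^tk\,d\tau\Big).
\end{gather*}
We work with $0<t\leq T<T^*$, under the condition
\begin{equation}\label{boot}
\Phi(T)\leq\epsilon,\qquad\eta\leq\epsilon\leq\epsilon_0,
\end{equation}
where $\epsilon_0\leq1$ is a sufficiently small constant.

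\begin{proposition}\label{dens}
Assume \eqref{boot} and let $G=(\rho-\rho^*)_+$. Then
\begin{gather}
\|G\|_p\lesssim\epsilon t^{\frac1p}\quad(2\leq p\leq8),\qquad\|P\|_p\lesssim\eta t^{\frac1p-1}\quad(1\leq p\leq4),\label{GP}\\
\|(\rho_*-\rho)_+\|\lesssim\epsilon\sqrt t,\qquad\|\rho-1\|^2+\|\rho-1\|_4^4\lesssim\|\rho_0-1\|^2+\epsilon^2t.\label{low}
\end{gather}
\end{proposition}

\begin{proof}
We use the identity $\frac d{dt}\int b(\rho)dx=\int(b(\rho)-\rho b'(\rho))\dive u\,dx$. Since $P\geq0$, one has $-\nu\dive u\leq|F|$. Moreover, $\|F\|_p\leq t^{1/p}k$. The choice $b=G^p$ therefore gives
$$
\frac d{dt}\|G\|_p^p\leq C\int(G^p+G^{p-1})|F|\,dx\leq Ck\,\|G\|_p^{p-1}\big(\|G\|_p+t^{\frac1p}\big).
$$
Now $G|_{t=0}=0$ and $\int_\tau^tk\leq\epsilon(1+\log_2(t/\tau))$. By the Gr\"onwall inequality and a dyadic decomposition of $(0,t)$,
$$
\|G\|_p\lesssim\int_0^t\Big(\frac t\tau\Big)^{C\epsilon}\tau^{\frac1p}k\,d\tau\lesssim\epsilon t^{\frac1p}\sum_{j\geq0}2^{-j(\frac1p-C\epsilon)}\lesssim\epsilon t^{\frac1p},
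$$
provided that $C\epsilon_0\leq\frac1{16}$. Next, $\|P\|_1\lesssim E$ and
$$
\|P\|_8\lesssim\|P\|_1^{\frac18}\|\theta\|_\infty^{\frac78}+\|G\|_8\|\theta\|_\infty\lesssim t^{-\frac78}.
$$
Interpolation between these two bounds completes the proof of \eqref{GP}.

It follows that $\int_0^t\|\dive u\|d\tau\lesssim\epsilon\sqrt t$. For $b=(\rho_*-\rho)_+^2$, one has $|b-\rho b'|\lesssim\sqrt b$, whence the first bound in \eqref{low}. Finally, take $b=(\rho-1)^2$. Since $(\rho-1)^4\lesssim(\rho-1)^2+G^4$, we get
$$
\frac d{dt}\|\rho-1\|^2=\int(1-\rho^2)\dive u\,dx\lesssim\big(\|\rho-1\|+\epsilon\sqrt t\big)\|\dive u\|,
$$
and the second bound in \eqref{low} follows by integration.
\end{proof}

We introduce the following quantities, all invariant under \eqref{scaling}:
\begin{gather*}
A_0=\|\sqrt\rho u\|,\quad A_1=t^{\frac12}\|\nabla u\|,\quad A_2=t\|\sqrt\rho\dot u\|,\quad A_3=t^{\frac32}\|\nabla\dot u\|,\\
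B_0=t^{\frac12}\|\sqrt\rho\theta\|,\quad B_1=t\|\nabla\theta\|,\quad B_2=t^{\frac32}\|\sqrt\rho\dot\theta\|,\quad B_3=t^2\|\nabla\dot\theta\|,\\
\cN_1=\eta+A_1+B_1,\qquad\cN=\cN_1+A_2+B_2,\qquad\cD=A_3+B_3.
\end{gather*}
By this invariance, an inequality at a fixed time only needs to be checked at $t=1$.

\begin{corollary}\label{ell}
Assume \eqref{boot}. Then, for $g\in H^1$ and $2\leq p\leq4$,
\begin{gather}
t^{\frac12-\frac1p}\|(1+\rho)g\|_p\lesssim\|\sqrt\rho g\|+\sqrt t\|\nabla g\|,\label{poin}\\
t^{\frac34}\|\nabla u\|_4+t^{\frac54}\|\nabla\theta\|_4\lesssim\cN,\qquad t^{\frac32}\|H\|\lesssim\epsilon\cN,\qquad tk\lesssim\cN+\cD.\label{ellest}
\end{gather}
\end{corollary}

\begin{proof}
Let $t=1$. By \eqref{low} and the inequality $\|g\|_4^2\lesssim\|g\|\|\nabla g\|$,
$$
\rho_*\|g\|^2\leq\|\sqrt\rho g\|^2+C\epsilon\|g\|\|\nabla g\|.
$$
Also $\|\rho g\|_p\leq\rho^*\|g\|_p+\|G\|_{2p}\|g\|_{2p}\lesssim\|g\|_{H^1}$. This proves \eqref{poin}.

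Since $\sqrt\rho\leq\sqrt{\rho^*}+\sqrt G$ and $\|\sqrt G\|_6\lesssim1$, one has $\|\rho g\|_{L^2+L^{3/2}}\lesssim\|\sqrt\rho g\|$. Writing $g=(1-\Delta)^{-1}(g-\dive\nabla g)$, one also finds
$$
\|g\|_4\lesssim\|g\|+\|\nabla g\|_{L^2+L^{3/2}}.
$$
The momentum equation reads $\rho\dot u=\nabla F+\mu\nabla^\perp\omega$, with $\nabla^\perp=(-\partial_2,\partial_1)$. The boundedness of the Riesz transforms and \eqref{GP} thus give
$$
\|\nabla u\|_4\lesssim\|(F,\omega,P)\|_4\lesssim\eta+A_1+A_2.
$$
Consequently $\|H\|\lesssim\|(\nabla u,P)\|_4\|\nabla u\|_4\lesssim\epsilon\cN$. The same argument, applied to $\kappa\Delta\theta=c_v\rho\dot\theta-H$, gives $\|\nabla\theta\|_4\lesssim\cN$. Finally, $\|F\|_\infty\lesssim\|F\|+\|\rho\dot u\|_4\lesssim\cN+\cD$ by \eqref{poin}.
\end{proof}

\begin{proposition}\label{hoff}
Assume \eqref{boot}. Then
$$
(A_0+B_0+\cN)^2(t)+\frac1t\int_0^t\cD^2d\tau\lesssim\eta^2.
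$$
\end{proposition}

\begin{proof}
Clearly $A_0^2\leq2E$ and $c_vB_0^2\leq t\|\theta\|_\infty E$, so that $A_0+B_0\lesssim\eta$. Test the two equations in \eqref{noncons} with $u$ and $\theta$. Since $t\|\theta\|_\infty\leq1$ and $t\|H\|_1\lesssim\eta^2+A_1^2$, this gives
\begin{equation}\label{lev0}
\begin{aligned}
2t\int\rho\dot u\cdot u\,dx+\mu A_1^2&\leq C\eta^2,\\
c_vt^2\int\rho\dot\theta\theta\,dx+\kappa B_1^2&\leq C(\eta^2+A_1^2).
\end{aligned}
\end{equation}
Using $2\int\rho\dot gg\,dx=\frac d{dt}\|\sqrt\rho g\|^2$ and integrating by parts in time, we obtain
\begin{equation}\label{N1}
\int_0^t\cN_1^2d\tau\lesssim\eta^2t.
\end{equation}

The operator $g\mapsto g_t+\dive(ug)$ sends $\rho g$ to $\rho\dot g$. For a vector field $W$, it sends $\dive W$ to $\dive(\dot W+W\dive u-W\cdot\nabla u)$. Apply it to \eqref{noncons}. As $\dot P=R\rho\dot\theta-P\dive u$, the result is
$$
\rho\ddot u=\dive(S(\dot u)+h_1),\qquad c_v\rho\ddot\theta=\dive(\kappa\nabla\dot\theta+h_2)+h_3,
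$$
where
\begin{gather*}
|h_1|\lesssim(|\nabla u|+P)|\nabla u|+\rho|\dot\theta|,\qquad|h_2|\lesssim|\nabla u||\nabla\theta|,\\
|h_3|\lesssim(|\nabla u|+P)\big(|\nabla\dot u|+|\nabla u|^2+\rho|\dot\theta|\big).
\end{gather*}
At $t=1$, we have $\|(\nabla u,P)\|_4\lesssim\epsilon$, and Corollary \ref{ell} yields
$$
\|h_1\|+\|\dot\theta\|_4\lesssim\cN+B_3,\qquad\|h_2\|+\|h_3\|_{4/3}\lesssim\epsilon(\cN+\cD).
$$
Testing with $\dot u$ and $\dot\theta$, we conclude that, at any time,
$$
t(A_2^2)'+\mu A_3^2\leq C(\cN^2+B_3^2),\qquad c_vt(B_2^2)'+\kappa B_3^2\leq C(\cN^2+\epsilon\cD^2).
$$
Let $X=A_2^2+\Lambda B_2^2$, with $\Lambda$ a large constant. For small $\epsilon_0$, it follows that
\begin{equation}\label{lev2}
(tX)'+c\cD^2\leq C\cN^2.
\end{equation}
On the other hand, testing \eqref{noncons} with $\dot u$ and $\dot\theta$ gives
$$
A_2^2\lesssim(A_1+\eta)A_3,\qquad B_2^2\lesssim B_1B_3+\epsilon\cN(B_2+B_3).
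$$
Hence $\cN^2\lesssim\cN_1^2+\cN_1\cD+\epsilon\cD^2$, and \eqref{lev2} improves to $(tX)'+c\cD^2\leq C\cN_1^2$. By \eqref{N1},
$$
tX+\int_0^t\cD^2d\tau\lesssim\eta^2t.
$$
Finally, \eqref{lev0} shows that $A_1^2+B_1^2\lesssim\eta^2+A_0A_2+B_0B_2\lesssim\eta^2$.
\end{proof}

We can now remove the condition \eqref{boot}.

\begin{proposition}\label{global}
If $E$ is smaller than a constant depending only on $\rho_*$, $\rho^*$ and the physical constants, then $T^*=\infty$ and the solution is of size $C\eta$, with $C_*=C$. The norms in Definition \ref{def} are bounded in terms of $J$, $\rho_*$, $\rho^*$ and $\|\rho_0-1\|$.
\end{proposition}

\begin{proof}
Assume \eqref{boot}. We combine Proposition \ref{dens}, Corollary \ref{ell} and Proposition \ref{hoff} with the inequalities $\|g\|_\infty\lesssim\|g\|+\|\nabla g\|_4$ and $\nu(\dive u)_-\leq|F|$. They show that $\Phi(T)$ and the left-hand side of \eqref{size1} are at most $C_1\eta$, where $C_1\geq1$ does not depend on $\epsilon$.

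Take $\epsilon=2C_1\eta$, and let $E$ be so small that $\epsilon\leq\epsilon_0$. Since $\Phi$ is continuous and $\Phi(0+)=0$, condition \eqref{boot} holds for all $T<T^*$. Lemma \ref{cont} in the Appendix then gives $T^*=\infty$, and \eqref{size2} follows from \eqref{low}. The bounds on $u_t=\dot u-u\cdot\nabla u$ and $\theta_t=\dot\theta-u\cdot\nabla\theta$ follow from \eqref{poin} and Proposition \ref{hoff}.
\end{proof}

\section{Two existence results}\label{sec3}
\subsection{Solutions with finite energy}
We first pass from smooth data to general data.

\begin{proposition}\label{exist}
Let the data \eqref{ic} satisfy $\rho_*\leq\rho_0\leq\rho^*$. If $E>0$ is small in terms of $\rho_*$, $\rho^*$ and the physical constants, then there is a solution of size $CE^{1/7}$, where $C$ depends on the same quantities.
\end{proposition}

\begin{proof}
Let $\phi_n$ be mollifiers and let $\chi_n$ be smooth cutoff functions increasing to $1$. Define
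$$
\rho_0^n=1+\phi_n*(\chi_n(\rho_0-1)),\qquad c_v\rho_0^n\theta_0^n=\phi_n*(\chi_n\iota_0),
$$
and choose $u_0^n\in C_c^\infty$ converging to $u_0$ in $L^2$. Then $\rho_*\leq\rho_0^n\leq\rho^*$ and $\|\rho_0^n-1\|\leq\|\rho_0-1\|$. The conserved variables converge weakly to \eqref{ic}, and the energies converge to $E$.

Let $(\rho^n,u^n,\theta^n)$ be given by Proposition \ref{global}. By the Aubin--Lions lemma, along a subsequence, $(u^n,\theta^n)$ converges locally uniformly in $\Rt\times(0,\infty)$, while $\rho^n$ and $\nabla u^n$ converge weakly in $L^4_{\rm loc}$. Every term of \eqref{mass}--\eqref{en} is affine in $(\rho,\nabla u)$, with coefficients depending continuously on $(u,\theta)$. Hence every term converges for $t>0$. By \eqref{size1}--\eqref{size2}, the time interval $(0,t)$ contributes $O(\sqrt t)$ to the weak formulation, uniformly in $n$. The limit thus satisfies the equations together with the initial condition. Its bounds follow from weak lower semicontinuity and Fatou's lemma.
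\end{proof}

\subsection{The blast waves}
For functions of the form \eqref{blast}, put
$$
a=\tfrac12-w,\qquad D=2(sw)',\qquad f=\nu D-Rr\Theta,\qquad m=sar,
$$
and $\bar D_t=\partial_t+\bar u\cdot\nabla$. Direct computation gives
\begin{equation}\label{comp}
\begin{gathered}
\bar D_ts=-\frac{2as}t,\qquad\dive\bar u=\frac Dt,\\
\bar D_t\bar u=-(aD+w^2)\frac x{t^2},\qquad S(\bar u)\bar u=(\nu D-2\mu w)w\frac x{t^2}.
\end{gathered}
\end{equation}
Moreover, $\dive S(\bar u)=\nu\nabla\dive\bar u$, and the energy density satisfies $\bar e_t=-\dive(x\bar e/2t)$. Thus \eqref{mass}--\eqref{en} hold for $x\neq0$, provided that
\begin{equation}\label{ode0}
\begin{gathered}
2asr'=rD,\qquad2f'=-r(aD+w^2),\\
2\kappa\Theta'=-ar\big(c_v\Theta+\tfrac12sw^2\big)-wf+2\mu w^2.
\end{gathered}
\end{equation}
The first equation is equivalent to $2m'=r$. Given this, the second one is satisfied by
\begin{equation}\label{K}
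f=-mw-K,\qquad K(s)=\int_s^\infty w^2\,dm,\qquad dm=\tfrac12r\,ds.
\end{equation}
It therefore suffices to solve, with $q=sw$, the system
\begin{align}
m(s)&=\frac s2\exp\Big(-\int_s^\infty\frac{w(z)}{a(z)}\frac{dz}z\Big),\qquad r=\frac m{as},\label{odem}\\
2\kappa\Theta'+c_v\frac ms\Theta&=2\mu w^2+\tfrac12mw^2+wK,\label{odeT}\\
2\nu q'+\frac msq&=Rr\Theta-K,\qquad q(0)=0.\label{odeq}
\end{align}
The total energy is $\mathcal E=2\pi\int_0^\infty(c_v\Theta+\frac12sw^2)\,dm$.

\begin{proposition}\label{profile}
Let $0<E\leq\bar E$. System \eqref{K}--\eqref{odeq} has a solution, smooth for $s>0$, with $q=sw$, $\mathcal E=E$, $w\geq0$, $a\geq c$, $0<r\leq C$ on $(0,\infty)$, and $\Theta>0$ on $[0,\infty)$. For every $n$,
\begin{equation}\label{decay}
w+|sw'|+|D|+\Theta+|\Theta'|+|sr'/r|\leq C_nE(1+s)^{-n}.
\end{equation}
The constants depend on $\bar E$ but not on $E$.
\end{proposition}

\begin{proof}
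Put $L=RE/(2\pi\nu c_v)$ and $b=c_v/(4\kappa)$.

\textbf{Step 1. A truncated problem.} Let $\underline a\in(0,\frac14]$ and $M\geq8L^2$, to be chosen in this order. Define
$$
h(s)=\min\{\tfrac12-\underline a,\ Ms^{-2}\},\qquad\mathcal W=\{w\in C((0,\infty)):0\leq w\leq h\},
$$
and give $\mathcal W$ the topology of locally uniform convergence. For $w\in\mathcal W$, define $m$, $r$ and $K$ by \eqref{odem} and \eqref{K}. Then $2m'=r$, the function $m/s$ is nondecreasing with limit $\frac12$, and $r\leq1/(2\underline a)$.

The solutions of \eqref{odeT} are $\Theta=\Theta_0\Theta_h+\Theta_p$. Here $\Theta_h>0$ solves the homogeneous equation with $\Theta_h(0)=1$, and $\Theta_p\geq0$ is the solution vanishing at $0$. Let $\Theta_0$ be the smallest nonnegative number for which $\mathcal E\geq E$. Then solve \eqref{odeq}, and set
$$
\mathcal Tw=\min\{h,\ q_+/s\}\in\mathcal W.
$$
Uniformly on $\mathcal W$, the function $m/s$ is bounded below for $s\geq1$, $\Theta_h$ decays exponentially, $K+\Theta_p=O((1+s)^{-3})$, and $\int\Theta_hdm$ is bounded below. Hence $\Theta_0$, $q$ and $q'$ are uniformly bounded. It follows that $\mathcal T$ is continuous, by dominated convergence, and has relatively compact range, by the Arzel\`a--Ascoli theorem. The Schauder--Tychonoff theorem gives a fixed point $w$. It remains to show that $0\leq q/s\leq h$ and $\mathcal E=E$. We note that, by \eqref{odeT},
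\begin{equation}\label{mono}
\exp(bs)\Theta(s)\ \text{ is nondecreasing}.
\end{equation}

\textbf{Step 2. The gas moves outward.} By \eqref{odeq}, $q$ vanishes at $0$ and at infinity. Suppose that the set $\{q<0\}$ is not empty, and consider one of its components. There $w=0$, so that $m/s$, $r$ and $K$ are constant, and $\Theta'\leq0$. Differentiating \eqref{odeq}, we find that $\exp(c_0s)q'$ is nonincreasing on this component, where $c_0=m/(2\nu s)$. This is impossible, since $q'$ must be negative at some point and positive at a later one. Thus $q\geq0$, and in particular $w\leq q/s$.

Since $\mathcal E\geq E$, the equality $\Theta_0=0$ would force $w\not\equiv0$, that is, $K(0)>0$. The right-hand side of \eqref{odeq} would then be negative near $0$, contradicting $q\geq0$. Hence $\Theta_0>0$ and $\mathcal E=E$. Integrating \eqref{odeq}, we get
\begin{equation}\label{qup}
\nu q(s)\leq R\int_0^s\Theta\,dm\leq\nu L.
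\end{equation}
Therefore $w\leq\min\{\frac12,L/s\}\leq\min\{\frac12,L/(2m)\}$, which gives $K\leq L/2$.

\textbf{Step 3. Separation from $w=\frac12$.} Suppose that $q/s\geq\frac12-\underline a$ somewhere, and let $s_1$ be the largest point where equality holds. By \eqref{qup}, $s_1\leq4L$. Hence $Ms_1^{-2}\geq\frac12$ and $a(s_1)=\underline a$. Moreover, $q'(s_1)\leq\frac12$, so \eqref{odeq} gives $Rr\Theta\leq\nu+2L$ at $s_1$. By \eqref{qup}, \eqref{mono} and $m=sar$,
$$
\frac{\nu s_1}4\leq\nu q(s_1)\leq R\exp(bs_1)\Theta(s_1)m(s_1)\leq\exp(4bL)(\nu+2L)\,\underline a\,s_1.
$$
We fix $\underline a$, depending only on $\bar E$, so small that this is false. Then $q/s<\frac12-\underline a$ everywhere.

\textbf{Step 4. Decay.} The constants in this step do not depend on $M$. Since $w\leq L/s$, formula \eqref{odem} gives $m/s\geq c$ for $s\geq1$. In particular, $m(2)-m(1)\geq m(1)\geq c$. By \eqref{mono} and \eqref{qup},
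$$
\sup_{[0,1]}\Theta\lesssim\inf_{[1,2]}\Theta\lesssim E.
$$
Using \eqref{qup} again, we see that
\begin{equation}\label{ind}
w\leq q/s\lesssim E(1+s)^{-n}
\end{equation}
holds for $n=1$. If it holds for some $n\geq1$, then $K$ and the right-hand side of \eqref{odeT} are $O(E(1+s)^{1-2n})$. As $m/s\geq c$ for $s\geq1$, the same bound follows for $\Theta$, and then for $q$. So \eqref{ind} holds with $2n$ in place of $n$, and hence for all $n$.

In view of the case $n=2$, we can fix $M$ so large that $q/s\leq Ms^{-2}$. Then $w=q/s$, and the system is solved. The smoothness and the other bounds in \eqref{decay} follow from \eqref{odeT}, \eqref{odeq}, $sw'=D/2-w$ and $sr'/r=D/(2a)$.
\end{proof}

The next proposition describes the density at the center. Its second part is the key to the uniqueness.

\begin{proposition}\label{core}
(i) The limit $r(0)$ exists and equals $K(0)/(R\Theta_0)>0$.

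(ii) There is $E_1\in(0,1]$ such that, for $E\leq E_1$, one has $r(0)\leq CE$ and
\begin{equation}\label{loggain}
|sr'(s)|\leq\frac C{1+\log(1/s)},\qquad0<s\leq1.
\end{equation}
Consequently, for all $v\in H^1$ and $t>0$,
\begin{equation}\label{hardy}
\|\dive(\bar\rho v)\|\leq C\big(\|\nabla v\|+t^{-\frac12}\|v\|\big).
\end{equation}
Here $E_1$ and $C$ depend only on the physical constants.
\end{proposition}

\begin{proof}
(i) Fix $s_0\in(0,1)$. For $s\leq s_0$, we use the variable $\tau=\int_s^{s_0}\frac{dz}{2\nu a(z)z}$, which is comparable to $\log(s_0/s)$. By \eqref{ode0}, the specific volume $V=1/r$ solves the linear equation
\begin{equation}\label{V}
V_\tau=fV+R\Theta.
\end{equation}
We have $K(0)>0$, since $w\equiv0$ is incompatible with \eqref{odeq} and $\Theta>0$. As $\tau\to\infty$, $f\to-K(0)$ and $\Theta\to\Theta_0$. Hence $V\to R\Theta_0/K(0)$.

(ii) Take $\bar E=1$. By \eqref{decay}, $K\lesssim E^2$, and both $\Theta_p$ and the kinetic energy contribute $O(E^2)$ to $\mathcal E$. Thus $\Theta_0\geq cE$ for small $E$. This gives $r(0)\lesssim E$ and, by \eqref{mono}, $\Theta\geq cE$ on $[0,1]$.

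Let $y=V_\tau$. Differentiating \eqref{V} and using \eqref{ode0}, we find
$$
y_\tau=fy+g,\qquad g=\nu as(aD+w^2-2R\Theta'),\qquad|g|\lesssim Es.
$$
Since $-CE\leq f\leq0$, the function $\Psi(\tau)=\exp\int_0^\tau f\,d\tau'$ is nonincreasing, and $\Psi\geq(s/s_0)^{1/2}$ for small $E$. Therefore
$$
\Big|\frac{y(\tau)}{\Psi(\tau)}-y|_{\tau=0}\Big|\leq\int_0^\infty\frac{|g|}\Psi\,d\tau'\leq CEs_0.
$$
At $s=s_0$, we have $V\leq\exp(CE(1+\log(1/s_0)))$ and $|f|\lesssim Es_0+E^2$. So $y|_{\tau=0}\geq cE-C(Es_0+E^2)$, as soon as $E$ is small in terms of $s_0$. These constants do not depend on $s_0$. Choosing first $s_0$ and then $E_1$ small, we obtain
$$
0<\tfrac12\,y|_{\tau=0}\leq y/\Psi\leq\tfrac32\,y|_{\tau=0}.
$$
It follows that $0<y(\tau)\leq3y(\tau')$ for $0\leq\tau'\leq\tau$, and hence $V(\tau)\geq\tau y(\tau)/3$. As $r$ is bounded,
$$
|sr'|\lesssim|r_\tau|=y/V^2\lesssim1/\tau.
$$
Together with \eqref{decay}, this proves \eqref{loggain}.

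Finally, $|\nabla\bar\rho|=2|sr'|/|x|$. Estimate \eqref{hardy} follows by scaling from \eqref{decay}, \eqref{loggain} and the classical logarithmic Hardy inequality
\[
\int_{|x|<1}\frac{|v|^2\,dx}{|x|^2(1+\log(1/|x|))^2}\leq C\|v\|_{H^1}^2.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Take the profile of Proposition \ref{profile}, with $\bar E=\max\{1,E\}$. Its stated properties follow from \eqref{decay}, Proposition \ref{core} and \eqref{odeq}. By \eqref{decay} and \eqref{comp}, the triple \eqref{blast} has the regularity required in Definition \ref{def}. It solves \eqref{mass}--\eqref{en} for $x\neq0$, and also across $x=0$, since all fluxes are bounded there for $t>0$. By self-similarity, $\bar\theta$, $\bar P=R\bar\rho\bar\theta$, and the convective and viscous fluxes are $O(t^{-1/2})$ in $L^1_{\rm loc}$ as $t\to0$. In the same limit, $\bar\rho-1\to0$ in $L^2$, $\bar\rho\bar u\to0$ in $L^1$, and $\bar e\rightharpoonup E\delta_0$. Hence \eqref{point} holds.
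\end{proof}

\section{Proof of Theorem \ref{thm2}}
In this section, constants depend only on $\beta$ and the physical constants. Let $(\rho,u,\theta)$ be a solution of size $\varepsilon$ with energy $0<E\leq\varepsilon\leq E_1$. Bars refer to the blast wave of energy $E$.

\subsection{The system for the difference}
By \eqref{decay} and \eqref{comp}, the blast wave satisfies \eqref{size1} with $C\varepsilon$ in place of $\varepsilon$, and
\begin{equation}\label{ref}
\begin{gathered}
\bar\rho\leq C,\qquad\|\bar\rho-1\|\lesssim\sqrt t,\\
t|\nabla\bar u|+t^{\frac32}\big(|\bar D_t\bar u|+|\nabla\bar\theta|\big)+t^2|\bar D_t\bar\theta|\lesssim\varepsilon.
\end{gathered}
\end{equation}
Write $\cL=\dive S(\cdot)$. The difference $(\sigma,v,\vartheta)=(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)$ solves
\begin{align}
\sigma_t+\dive(\sigma u)&=-\dive(\bar\rho v),\label{d1}\\
\rho\dot v-\cL v&=-\nabla(P-\bar P)-\sigma\bar D_t\bar u-\rho v\cdot\nabla\bar u,\label{d2}\\
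c_v\rho\dot\vartheta-\kappa\Delta\vartheta&=-c_v\sigma\bar D_t\bar\theta-c_v\rho v\cdot\nabla\bar\theta+H-\bar H,\label{d3}
\end{align}
where the dot still refers to $u$. We also need the differences of the conserved variables, $j=\rho u-\bar\rho\bar u$ and $n=e-\bar e$. They solve
\begin{equation}\label{cons}
j_t-\cL j=-\cL g_1-\dive f_1,\qquad n_t-\frac\kappa{c_v}\Delta n=-\frac\kappa{c_v}\Delta g_2-\dive f_2,
\end{equation}
with initial values $j_0=\rho_0u_0$ and $n_0=e_0-E\delta_0$. Here
\begin{align*}
g_1&=j-v=(\rho-1)v+\sigma\bar u,\\
g_2&=n-c_v\vartheta=c_v(\rho-1)\vartheta+c_v\sigma\bar\theta+\tfrac12\sigma|u|^2+\tfrac12\bar\rho(u+\bar u)\cdot v,\\
f_1&=\sigma u\otimes u+\bar\rho(v\otimes u+\bar u\otimes v)+(P-\bar P)\mathbb I,\\
f_2&=(n+P-\bar P)u+(\bar e+\bar P)v-S(v)u-S(\bar u)v.
\end{align*}

Let $t_0>0$ be any number such that
\begin{equation}\label{t0}
\varepsilon^2t_0\geq C_*\|\rho_0-1\|^2.
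\end{equation}
By \eqref{size2}, $\|\rho-1\|\lesssim\sqrt t$ and $\|\rho-1\|_4\lesssim\sqrt\varepsilon\,t^{1/4}$ for $t\geq t_0$. Define
$$
Z_1=t^{-\frac12}\|\sigma\|,\qquad Z_2=\|v\|+t^{\frac12}\|\nabla v\|,\qquad Z_3=t^{\frac12}\|\vartheta\|+t\|\nabla\vartheta\|,
$$
and $Z=Z_1+Z_2+Z_3$. Then $\|v\|_4\lesssim t^{-1/4}Z_2$ and $\|\vartheta\|_4\lesssim t^{-3/4}Z_3$. Note also that $P-\bar P=R(\sigma\theta+\bar\rho\vartheta)$. The H\"older inequality, \eqref{size1} and \eqref{ref} now give, for $t\geq t_0$,
\begin{gather}
\|(\rho-1)v\|\lesssim\sqrt\varepsilon Z_2,\qquad\sqrt t\|(\rho-1)\vartheta\|\lesssim\sqrt\varepsilon Z_3,\label{s1}\\
\sqrt t\|(P-\bar P,f_1)\|\lesssim Z_3+\varepsilon Z,\qquad\|g_1\|+\sqrt t\big(\|g_2\|+\|f_2\|_1\big)\lesssim\sqrt\varepsilon Z.\label{s2}
\end{gather}
Estimating the two solutions separately by \eqref{size1}, we also have the crude bounds
\begin{equation}\label{crude}
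Y(t_0)\lesssim1,\qquad\|g_1\|+\sqrt t\big(\|(g_2,f_1)\|+\|f_2\|_1\big)\lesssim1\quad\text{for all }t>0.
\end{equation}
For the first one, we used $\|\sqrt\rho g\|^2\leq\|g\|^2+\|\rho-1\|\|g\|_4^2$.

\subsection{A time-weighted estimate}
For $N\geq1$, let $\Pi_t$ be the Fourier projection onto $\{|\xi|\leq N/\sqrt t\}$, and set
$$
I(t)=\|\Pi_tj_0\|+\sqrt t\,\|\Pi_tn_0\|.
$$

\begin{proposition}\label{main}
There are constants $N$ and $\varepsilon_1$ such that, if $\varepsilon\leq\varepsilon_1$ and $t_0$ satisfies \eqref{t0}, then, for all $T>t_0$,
$$
T^{2\beta}Y^2(T)+\int_{t_0}^Tt^{2\beta-1}Z^2\,dt\lesssim t_0^{2\beta}+\int_{t_0}^Tt^{2\beta-1}I^2\,dt.
$$
\end{proposition}

\begin{proof}
Fix $\alpha\in(\beta,\frac12)$. For nonnegative functions $g$ of time, define
$$
\wn g=\Big(\int_{t_0}^Tt^{2\beta-1}g^2\,dt\Big)^{\frac12},\qquad\cH g(t)=\int_{t_0}^t\Big(\frac\tau t\Big)^\alpha g(\tau)\frac{d\tau}\tau.
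$$
Young's convolution inequality in the variable $\log t$ gives
\begin{equation}\label{young}
\wn{\cH g}+T^\beta\cH g(T)\lesssim\wn g.
\end{equation}
Moreover, $\wn{(t_0/t)^\alpha}\lesssim t_0^\beta$, and $\wn Z$ is finite by Definition \ref{def}.

\textbf{Step 1. Energy inequalities.} Since $\sigma$ and $\nabla u$ are in $L^4$, the commutator lemma of DiPerna--Lions \cite{DL} allows us to test \eqref{d1} with $\sigma$. By \eqref{hardy},
$$
\frac d{dt}\|\sigma\|^2\leq\|(\dive u)_-\|_\infty\|\sigma\|^2+Ct^{-\frac12}Z_2\|\sigma\|.
$$
By \eqref{size1}, $\exp(\frac12\int_\tau^t\|(\dive u)_-\|_\infty)\lesssim(t/\tau)^\varepsilon$. If $\varepsilon\leq\frac12-\alpha$, the Gr\"onwall inequality and \eqref{crude} yield $Z_1\lesssim(t_0/t)^\alpha+\cH Z_2$. Thus
\begin{equation}\label{E1}
T^\beta Z_1(T)+\wn{Z_1}\lesssim t_0^\beta+\wn{Z_2}.
\end{equation}

Next, test \eqref{d2} with $v$. By \eqref{ref}, \eqref{s1} and \eqref{s2},
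\begin{align*}
t\frac d{dt}\|\sqrt\rho v\|^2+\mu t\|\nabla v\|^2&\leq Ct\|P-\bar P\|^2+C\varepsilon\big(Z_1\|v\|+\|\sqrt\rho v\|^2\big)\\
&\leq CZ_3^2+C\varepsilon Z^2.
\end{align*}
Since $|H-\bar H|\lesssim(|\nabla u|+|\nabla\bar u|+P)(|\nabla v|+|P-\bar P|)$, we have $\|H-\bar H\|_{4/3}\lesssim\varepsilon t^{-5/4}Z$. Testing \eqref{d3} with $\vartheta$ therefore gives
\begin{align*}
c_vt^2\frac d{dt}\|\sqrt\rho\vartheta\|^2&+2\kappa t^2\|\nabla\vartheta\|^2\\
&\leq C\varepsilon\big(\|\sigma\|\|\vartheta\|+t^{\frac12}\|\sqrt\rho v\|\|\sqrt\rho\vartheta\|+t^{\frac34}Z\|\vartheta\|_4\big)\leq C\varepsilon Z^2.
\end{align*}
Multiply the last two inequalities by $t^{2\beta-1}$ and integrate by parts over $(t_0,T)$. Using \eqref{crude} at $t_0$, and \eqref{s1} to remove $\rho$ from the terms produced by the weights, we get
\begin{align}
T^\beta\|\sqrt\rho v\|(T)+\wn{Z_2}&\leq C_2\big(t_0^\beta+\wn{\,\|v\|\,}+\wn{Z_3}+\varepsilon^{\frac14}\wn Z\big),\label{E2}\\
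T^{\beta+\frac12}\|\sqrt\rho\vartheta\|(T)+\wn{Z_3}&\leq C_2\big(t_0^\beta+\wn{\sqrt t\|\vartheta\|}+\varepsilon^{\frac14}\wn Z\big),\label{E3}
\end{align}
for some $C_2\geq1$. We now fix $N=2C_2$.

\textbf{Step 2. Low frequencies.} By the Plancherel theorem,
$$
\|v\|\leq\frac{Z_2}N+\|\Pi_tj\|+\|g_1\|,\qquad\sqrt t\|\vartheta\|\leq\frac{Z_3}N+\frac{\sqrt t}{c_v}\big(\|\Pi_tn\|+\|g_2\|\big).
$$
By \eqref{crude}, the functions $g_i$ and $f_i$ are integrable in time down to $t=0$, so Duhamel's formula applies to \eqref{cons}. The semigroups generated by $\cL$ and $\Delta$ are contractions on $L^2$ which commute with $\Pi_t$. Moreover, $\|\Pi_t\dive f_2\|\lesssim t^{-1}\|f_2\|_1$. Hence
\begin{align*}
\|\Pi_tj(t)\|&\leq\|\Pi_tj_0\|+\frac Ct\int_0^t\|g_1\|\,d\tau+\frac C{\sqrt t}\int_0^t\|f_1\|\,d\tau,\\
\sqrt t\|\Pi_tn(t)\|&\leq\sqrt t\|\Pi_tn_0\|+\frac C{\sqrt t}\int_0^t\big(\|g_2\|+\|f_2\|_1\big)d\tau.
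\end{align*}
We use \eqref{crude} on $(0,t_0)$ and \eqref{s2} on $(t_0,t)$. With
$$
\mathcal R=I+(t_0/t)^\alpha+\sqrt\varepsilon\,(Z+\cH Z),
$$
this gives, for $t\geq t_0$,
\begin{equation}\label{lowf}
\|v\|\leq\frac{Z_2}N+C(\mathcal R+\cH Z_3),\qquad\sqrt t\|\vartheta\|\leq\frac{Z_3}N+C\mathcal R.
\end{equation}

\textbf{Step 3. Closing the estimate.} Let $\mathcal J=t_0^\beta+\wn I+\varepsilon^{1/4}\wn Z$. By \eqref{young}, $\wn{\mathcal R}\lesssim\mathcal J$. Insert \eqref{lowf} into \eqref{E3}. The term $C_2\wn{Z_3}/N$ is absorbed, so the left-hand side of \eqref{E3} is at most $C\mathcal J$. The same bound then follows for \eqref{E2}, and after that for \eqref{E1}. Adding the three, we arrive at
$$
T^\beta Y(T)+\wn Z\leq C\big(t_0^\beta+\wn I+\varepsilon^{\frac14}\wn Z\big).
$$
The last term is absorbed if $\varepsilon_1$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
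\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Take $\varepsilon=\min\{\varepsilon_1,E_1\}$.

(i) \textbf{Existence.} This is Proposition \ref{exist}, with $E_*\leq\varepsilon$ small enough and such that $CE_*^{1/7}\leq\varepsilon$.

(ii) \textbf{Uniqueness.} For the data \eqref{point}, one has $I\equiv0$, and every $t_0>0$ satisfies \eqref{t0}. Letting $t_0\to0$ in Proposition \ref{main}, we obtain $Z=0$ almost everywhere. Thus $(\rho,u,\theta)=(\bar\rho,\bar u,\bar\theta)$.

(iii) \textbf{Convergence.} Fix $t_0$ satisfying \eqref{t0}. Since $j_0\in L^2$, we have $\|\Pi_tj_0\|\to0$ as $t\to\infty$. The finite measure $n_0$ has total mass zero, so its Fourier transform is continuous and vanishes at the origin. Consequently,
$$
\sqrt t\|\Pi_tn_0\|\lesssim\sup_{|\xi|\leq N/\sqrt t}|\widehat{n_0}(\xi)|\to0.
$$
So $I$ is bounded and tends to zero, and Proposition \ref{main} gives
$$
Y^2(T)\lesssim\Big(\frac{t_0}T\Big)^{2\beta}+T^{-2\beta}\int_{t_0}^Tt^{2\beta-1}I^2\,dt\to0\qquad\text{as }T\to\infty.
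$$
If $u_0\in L^1$ and $\int|x|\,de_0<\infty$, then $\widehat{j_0}$ is bounded and $\widehat{n_0}(\xi)=O(|\xi|)$. Hence $I(t)=O(t^{-1/2})$. Since $\beta<\frac12$, the last integral stays bounded, and $Y(T)=O(T^{-\beta})$.
\end{proof}

\section{Appendix}
We prove the continuation property used in Proposition \ref{global}. The logarithmic estimate for $\nabla\rho$ follows Huang--Li--Xin \cite{HLX}.

\begin{lemma}\label{cont}
In the setting of Section \ref{sec2}, if \eqref{boot} holds for all $T<T^*$, then $T^*=\infty$.
\end{lemma}

\begin{proof}
Suppose that $T^*<\infty$. All time norms below are taken over $(T^*/2,T^*)$, and constants may depend on the solution. We have $\nu\dot\rho/\rho=-F-P$, with $F\in L^1_tL^\infty$ and $P\geq0$. So $\rho$ is bounded. As $\theta$ is bounded, so is $P$, and hence so is $1/\rho$.

By Proposition \ref{hoff}, $\dot u,\dot\theta\in L^\infty_tL^2\cap L^2_tH^1$. Therefore $F,\omega\in L^\infty_tH^1$, $\nabla u\in L^\infty_t(L^2\cap L^8)$, and
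$$
g:=2+\|(F,\omega,\theta)\|_{W^{1,4}}\in L^2_t,\qquad\|\nabla^2u\|_4\lesssim g+\|\nabla\rho\|_4.
$$
We recall the inequality of Beale--Kato--Majda type
$$
\|\nabla u\|_\infty\lesssim1+\|\nabla u\|+\|(\dive u,\omega)\|_\infty\log(2+\|\nabla^2u\|_4).
$$
Differentiating \eqref{mass} gives $\frac d{dt}\|\nabla\rho\|_4\lesssim\|\nabla u\|_\infty\|\nabla\rho\|_4+\|\nabla^2u\|_4$. Thus $y=\log(2+\|\nabla\rho\|_4)$ satisfies $y'\lesssim g(y+\log g)$, and is bounded. Using also the equation for $\theta$, we conclude that $U=(u,\theta)$ satisfies
$$
U\in L^\infty_t(H^1\cap W^{1,4})\cap L^2_tW^{2,4},\qquad\nabla\rho\in L^\infty_tL^4.
$$

Write \eqref{noncons} as $U_t-\rho^{-1}\mathcal AU=\Gamma$, where $\mathcal AU=(\dive S(u),\frac\kappa{c_v}\Delta\theta)$ and
$$
\Gamma=-u\cdot\nabla U+\Big(-R\nabla\theta-R\theta\nabla\log\rho,\ \frac{\mathcal Q(u)}{c_v\rho}-\frac R{c_v}\theta\dive u\Big).
$$
Let $X=1+\|(\rho-1,U)\|_{H^6}$ and $\gamma=1+\|U\|_{W^{2,4}}\in L^2_t$. The Moser product, composition and commutator inequalities give, for $|\alpha|\leq5$,
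\begin{align*}
\|[\partial^\alpha,\rho^{-1}]\mathcal AU\|&\lesssim\|\nabla\rho^{-1}\|_4\|U\|_{W^{6,4}}+\|\nabla\rho^{-1}\|_{W^{4,4}}\|\mathcal AU\|_4\\
&\lesssim X^{\frac12}\|U\|_{H^7}^{\frac12}+\gamma X,
\end{align*}
as well as $\|\Gamma\|_{H^5}\lesssim\gamma X$ and
$$
\frac d{dt}\|\rho-1\|_{H^6}^2\lesssim\gamma X^2+X\|U\|_{H^7}.
$$
Apply $\partial^\alpha$ to the equation for $U$, test with $-\mathcal A\partial^\alpha U$, and sum over $|\alpha|\leq5$. Since $\mathcal A$ is elliptic and $\rho$ is bounded, the dissipation controls $\|U\|_{H^7}^2$ up to $CX^2$. By Young's inequality,
$$
\frac d{dt}\Big(1+\|\rho-1\|_{H^6}^2-\sum_{|\alpha|\leq5}\int\mathcal A\partial^\alpha U\cdot\partial^\alpha U\,dx\Big)\lesssim\gamma^2X^2.
$$
The quantity in parentheses is comparable to $X^2$, because $\|U\|$ is bounded. By the Gr\"onwall inequality, $X$ is bounded, which contradicts Proposition \ref{local}.
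\end{proof}

\end{document}
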